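# Transfers for classical Whitehead groups by lifting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stavrova's theorem that the Nisnevich sheafification of the non-stable $K_1$-functor of a simply connected group of type $\mathsf A$ or $\mathsf D$ is abelian, $\mathbb A^1$-invariant, and has oriented weak transfers. By Hensel's lemma, a section of this sheaf is determined by its values at points, so all identities can be checked over fields. We obtain the transfer by lifting the norm of a path. The proof also covers characteristic 2, non-trialitarian groups of isotropic rank one, and all finite flat morphisms of noetherian schemes over the base field.

## 1. Introduction

Let $k$ be a field. All schemes and commutative rings are noetherian and over $k$. Let $G$ be an absolutely almost simple, simply connected, isotropic $k$-group. Let $U^+$ and $U^-$ be the unipotent radicals of two opposite proper parabolic $k$-subgroups, and put
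$$E(X)=\langle U^+(X),U^-(X)\rangle,\qquad W(X)=G(X)/E(X).$$
Let $\mathcal W$ be the Nisnevich sheafification of $W$. Its restriction to smooth $k$-schemes is the sheaf $K^G_{1,\mathrm{Nis}}$ of [St].

### The known result

Suppose that $G$ contains $\mathbb G_m^2$ and has type $\mathsf A_l$ with $l\ge2$, or type $\mathsf D_l$ with $l\ge3$ and $\operatorname{char}k\ne2$. Stavrova [St, Theorem 1.2] proved that $K^G_{1,\mathrm{Nis}}$ is an $\mathbb A^1$-invariant sheaf of abelian groups with *oriented weak transfers for affine varieties*, in the sense of Panin–Yagunov and Ross [PY, Ro].

Such transfers are homomorphisms $f_*^\tau:\mathcal W(X)\to\mathcal W(Y)$. Here $f:X\to Y$ is a finite flat generically étale morphism of smooth affine schemes, and $\tau:X\hookrightarrow\mathbb A^n_Y$ is a closed $Y$-embedding with trivial normal bundle. The axioms require that $f_*^\tau$

1. is additive for disjoint decompositions of $X$;
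2. is inverse to $f^*$ when $f$ is an isomorphism;
3. commutes with smooth base change and with restriction to smooth principal divisors;
4. is unchanged when $\tau$ is replaced by $(\tau,0)$.

Later work gives homotopy invariance, birational invariance and rigidity for more general groups, under various hypotheses [AHW, BHS, GS]. I know of no other construction of the transfers on the sheaf.

### The result proved here

**Theorem.** *Let $k$ be any field, and let $G$ as above have type $\mathsf A_l$, $l\ge2$, or $\mathsf D_l$, $l\ge3$. If $G$ is trialitarian, assume that it contains $\mathbb G_m^2$. Then:*

**(a)** *$\mathcal W$ is a sheaf of abelian groups.*

**(b)** *The map $\mathcal W(X)\to\mathcal W(\mathbb A^1_X)$ is bijective for every $X$.*

**(c)** *To every finite flat morphism $f:X\to Y$ one can attach a homomorphism $f_*:\mathcal W(X)\to\mathcal W(Y)$. These maps commute with arbitrary base change, are additive for disjoint decompositions of $X$, and are compatible with composition. If $f$ has constant degree $n$, then $f_*f^*\alpha=\alpha^n$.*

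Taking $f_*^\tau=f_*$ gives Stavrova's theorem in full. Axiom 2 is the case $n=1$, and axiom 4 is automatic.

The main new feature is the proof. It replaces four ingredients of [St].

| Ingredient of [St] | Replacement |
|---|---|
| Injectivity of $W(R)\to W(\operatorname{Frac}R)$ for regular local rings, from [St2] and Popescu's theorem | Hensel's lemma (§2) and truncation of Laurent series (§3) |
| The norm principles of Merkurjev and Barquero–Merkurjev [Me, BM] | A direct computation using isotropy (§4) |
| The Chernousov–Merkurjev norm [CM] and its extension to local rings | Lifting one path and one square (Lemma 8) |
| Gluing by induction on dimension | Uniqueness of a section with given values (Corollary 2) |

The statement is also stronger. There is no restriction on the characteristic, the schemes need not be smooth or affine, and $f$ need not be generically étale. The extension to rank one was anticipated in [St].

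### What is quoted

Besides textbook facts about algebraic groups and henselian rings, we use three results. All concern groups over fields, and all are also used in [St].

**(I1)** For every field $F\supset k$, the group $E(F)$ is the normal subgroup $G(F)^+$ generated by the $F$-points of the unipotent radicals of all parabolic $F$-subgroups ([BT, Proposition 6.2]; see also [St2, Theorem 2.1]). If $G$ is quasi-split, then $E(F)=G(F)$ (Chevalley and Steinberg; see [Gi, Théorème 6.1]).

**(I2)** For every field $F\supset k$, the group $W(F)$ is the group of $R$-equivalence classes of $G(F)$ [Gi, Théorème 7.2]. Thus, if $g\in G(F(t))$ is regular at $0$ and $1$, then $g(0)$ and $g(1)$ have the same class in $W(F)$.

**(I3)** In type $\mathsf A$, which includes $\mathsf D_3$, the group $G$ is $\mathbf{SL}_1(A)$ or $\mathbf{SU}(A,\sigma)$ for a central simple algebra $A$. In non-trialitarian type $\mathsf D$, it is the spin group of a central simple algebra with a quadratic pair ([KMRT, 26.9, 26.15]; for $\mathsf D_4$ see also [Ti, CF]). Trialitarian groups containing $\mathbb G_m^2$ are quasi-split [Ti], as are all semisimple groups over finite fields (Lang).

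### Credit for ideas

Embedding $G$ in a rational group and lifting norms from a torus is the idea of Chernousov and Merkurjev [CM]. The commutativity argument is also theirs. Lemma 1 is a case of the rigidity theorem of Gille and Stavrova [GS], who also introduced the paths over rings used here. Approximation of elementary matrices is a standard device in the study of torsors; see [FP]. Formula (3) is due to Merkurjev [Me] over fields and to Zainoulline [Zai] over semilocal rings away from characteristic 2. Formula (4) is a form of Zassenhaus's formula [Zas]. We prove what we need of each of these.

## 2. Sections are determined by their values

Choose a cocharacter $\lambda:\mathbb G_m\to G$ defining the two parabolic subgroups. It grades $\mathfrak g=\operatorname{Lie}G$, and $\mathfrak u^\pm=\operatorname{Lie}U^\pm=\bigoplus_{\pm i>0}\mathfrak g_i$.

Conjugation by $\lambda^{\pm1}$ contracts $U^\pm$ to the identity. So $k[U^\pm]$ is graded, and its positive part is the ideal $\mathfrak m$ of the identity. Homogeneous lifts of a homogeneous basis of $\mathfrak m/\mathfrak m^2$ generate this algebra, and they are algebraically independent by dimension. This gives $\lambda$-equivariant isomorphisms of varieties
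$$\epsilon:\mathfrak u^\pm\xrightarrow{\ \sim\ }U^\pm,\qquad \epsilon(0)=1,\quad d\epsilon_0=\mathrm{id}.$$
In particular, $U^+$ and $U^-$ are affine spaces.

**Lemma 1.** *Let $R$ be a henselian local ring with residue field $\kappa$. Then $E(R)$ is the preimage of $E(\kappa)$ in $G(R)$, and $W(R)\to W(\kappa)$ is an isomorphism of groups.*

*Proof.* Let $\mathfrak v$ be the sum of the subspaces $\operatorname{Ad}(\gamma)\mathfrak u^\pm$ for $\gamma\in E(k)$. We first show that $\mathfrak v=\mathfrak g$.

For $i>0$, $x\in\mathfrak g_i$ and $y\in\mathfrak g_{-i}$, expand
$$\operatorname{Ad}(\epsilon(sx))y=y+s[x,y]+s^2y_2+\cdots$$
as a polynomial in $s$. Equivariance gives $y_n\in\mathfrak g_{(n-1)i}\subset\mathfrak u^+$ for $n\ge2$. Setting $s=1$ shows that $[x,y]\in\mathfrak v$. Hence $\mathfrak v$ contains $\sum_{i\ne0}(\mathfrak g_i+[\mathfrak g_i,\mathfrak g_{-i}])$, which is an ideal by the Jacobi identity.

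Over $\bar k$, choose a maximal torus containing the image of $\lambda$. The ideal contains a root space. In our types, any two roots are joined by a chain of roots whose successive differences are roots, and the structure constants are $\pm1$. So the ideal contains all root spaces. It therefore contains the coroots, which span the Lie algebra of the torus because $G$ is simply connected. Thus $\mathfrak v=\mathfrak g$.

Consequently some finite product map $\prod_r\gamma_rU^{\pm}\gamma_r^{-1}\to G$, with $\gamma_r\in E(k)$, is smooth at $(1,\dots,1)$. By Hensel's lemma, every element of $\ker(G(R)\to G(\kappa))$ lifts through this map, and so lies in $E(R)$. Finally, $E(R)\to E(\kappa)$ is onto because $U^\pm$ are affine spaces, and $G(R)\to G(\kappa)$ is onto because $G$ is smooth. ∎

The functor $W$ commutes with filtered colimits of rings, so the stalk of $\mathcal W$ at $x\in X$ is $W(\mathcal O^h_{X,x})=W(k(x))$. Also, $\mathcal W(R)=W(R)$ when $R$ is a finite product of henselian local rings. We obtain:

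**Corollary 2.** *The sheaf $\mathcal W$ is a quotient sheaf of groups of $G$. Two sections over $X$ are equal if their pullbacks to every field-valued point of $X$ are equal.*

If $G$ is quasi-split, then $\mathcal W=1$ by (I1) and Corollary 2, and the Theorem holds. By (I3), **we may assume from now on that $k$ is infinite and $G$ is not trialitarian.**

## 3. Paths and homotopy invariance

For a ring $R$, let $R\langle t\rangle$ be the localization of $R[t]$ at the multiplicative set $1+t(1-t)R[t]$. A *path over $R$* in a variety $V$ is an element $h\in V(R\langle t\rangle)$. It goes from $h(0)$ to $h(1)$. By (I2), the ends of a path in $G$ over a field have the same class in $W$.

The element $t(1-t)$ lies in the Jacobson radical of $R\langle t\rangle$, and the quotient by it is $R\times R$. This has three consequences.

* If $R$ is semilocal, so is $R\langle t\rangle$.
* A path whose two ends lie in an open subscheme lies in that subscheme.
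* If $S$ is finite over $R$, then $S\langle t\rangle=S\otimes_RR\langle t\rangle$. Indeed, $t(1-t)$ lies in the Jacobson radical of the right side, so $1+t(1-t)S[t]$ consists of units there.

The functor $R\mapsto R\langle t\rangle$ commutes with filtered colimits.

**Proposition 3.** *Part (b) of the Theorem holds.*

*Proof.* We must show that each section over $\mathbb A^1_X$ is the pullback of its restriction to the zero section. By Corollary 2, it suffices to show that, for a field $F\supset k$ and $\beta\in\mathcal W(F[t])$, the value $\beta(a)\in W(F)$ is independent of $a\in F$.

Represent the generic value of $\beta$ by $g\in G(F(t))$. Since $F$ is infinite, $g$ is regular at some $b\in F$. Then $s\mapsto g(b+s(t-b))$ is a path over $F(t)$ from $g(b)$ to $g$. After dividing $\beta$ by the constant class $[g(b)]$, we may assume by (I2) that its generic value is trivial.

We show that $\beta(a)=1$; by translation, take $a=0$. The restriction of $\beta$ to $F[[t]]$ is represented by an element
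$$g_0\in G(F[[t]])\cap E(F((t))).$$
Write $g_0$ as a product of points of the affine spaces $U^\pm$ over $F((t))$, and truncate their coordinates. If we truncate far enough, the new product $g_1\in E(F[t,t^{-1}])$ is so close to $g_0$ in the $t$-adic topology that $g_1\in G(F[[t]])$ and $g_1(0)=g_0(0)$. Thus $g_1\in G(F[t])$ is a path from $g_0(0)$ to $g_1(1)\in E(F)$. By (I2), $\beta(0)=1$. ∎

## 4. A rational group containing $G$

By a *rational group* we mean a smooth connected affine $k$-group that is rational as a $k$-variety.

**Lemma 4.** *Let $V$ be a nonempty open subset of a rational group $H$, and let $R$ be semilocal. Every $h\in H(R)$ has the form $c^{-1}v$ with $c\in V(k)$ and $v\in V(R)$.*

*Proof.* Let $\kappa$ run through the residue fields of the maximal ideals of $R$. The projection $H_\kappa\to H$ is open, so the image of $V_\kappa h^{-1}$ is a nonempty open set. Since $H(k)$ is dense, some $c\in V(k)$ lies in all these finitely many images. Then $ch$ sends every closed point of $\operatorname{Spec}R$ into $V$, so $ch\in V(R)$. ∎

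Let $A$ be the algebra in (I3). Its centre $Z$ is either $k$ or a separable quadratic field extension. Write $A_R=A\otimes_kR$, and put
$$T(R)=(Z\otimes_kR)^\times,\qquad \mathcal N_A(R)=\operatorname{Nrd}(A_R^\times)\subset T(R).$$
For a finite flat $R$-algebra $S$, let $N:T(S)\to T(R)$ be the usual norm, given by the determinant of multiplication. It commutes with base change.

**Lemma 5.** *Let $R$ be semilocal. Then $\mathcal N_A(R)$ depends only on the Brauer class of $A$, and $N(\mathcal N_A(S))\subset\mathcal N_A(R)$ for every finite flat $R$-algebra $S$.*

*Proof.* Write $A=M_m(\Delta)$ with $\Delta$ a division algebra. The matrices whose leading principal submatrices are all invertible form a nonempty open subset of $\mathbf{GL}_1(A)$. By Gaussian elimination, each is a product of two triangular matrices with invertible diagonal entries. Lemma 4 therefore gives $\mathcal N_A(R)\subset\mathcal N_\Delta(R)$. Diagonal matrices give the reverse inclusion.

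For the second claim, decompose $R$ into factors so that $S$ is free, say of rank $n\ge1$. A basis gives a homomorphism $\rho:A_S\to M_n(A_R)$ with $\operatorname{Nrd}\circ\rho=N\circ\operatorname{Nrd}$. Indeed, after splitting $A$, this identity is the transitivity of determinants. Now apply the first claim to $M_n(A)$. ∎

**Proposition 6.** *There are a rational group $H$ and a homomorphism $\mu:H\to T$ with kernel $G$ such that*
$$N\bigl(\mu(H(S))\bigr)\subset\mu(H(R))\tag{1}$$
*for every semilocal ring $R$ and every finite flat $R$-algebra $S$.*

*Proof.* In each case we express $\mu(H(R))$, for all semilocal $R$, in terms of $\mathcal N_A(R)$. The inclusion (1) will then be immediate from Lemma 5.

**Inner type $\mathsf A$.** Take $H=\mathbf{GL}_1(A)$ and $\mu=\operatorname{Nrd}$. Then $\mu(H(R))=\mathcal N_A(R)$.

In the other two cases $A$ carries an involution $\sigma$, and we use isotropy as follows. The image of $\lambda(t)$ in $\mathbf{GL}_1(A)$ is $\sum_it^ie_i$, where the $e_i\in A$ are orthogonal idempotents with sum $1$ and $\sigma(e_i)=e_{-i}$. Put $e=\sum_{i>0}e_i\neq0$. The algebra $B=eAe$ is Brauer equivalent to $A$. For $d\in B_R^\times$, put
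$$j(d)=d+e_0+\sigma(d^{-1}),\tag{2}$$
where the inverse is taken in $B_R$. This block diagonal element satisfies $\sigma(j(d))j(d)=1$.

**Outer type $\mathsf A$.** Take $H=\mathbf U(A,\sigma)$, which is a form of a general linear group, and $\mu=\operatorname{Nrd}$. If $a$ is invertible and $u=a^{-1}-1$, then
$$\sigma(a)\bigl(\sigma(u)u-1\bigr)a=1-a-\sigma(a).$$
So the Cayley transform $u\mapsto a=(1+u)^{-1}$ identifies an open subset of $H$ with the set of units in the affine space $a+\sigma(a)=1$. This set is nonempty, since $Z$ contains an element of trace $1$. Hence $H$ is rational. We claim that
$$\mu(H(R))=\{\sigma(z)/z: z\in\mathcal N_A(R)\}.\tag{3}$$
On the open subset we have $u=\sigma(a)a^{-1}$, so Lemma 4 gives the inclusion $\subset$. Conversely, $\mu(j(d^{-1}))=\sigma(z)/z$ for $z=\operatorname{Nrd}_B(d)$, and $\mathcal N_B(R)=\mathcal N_A(R)$ by Lemma 5.

**Type $\mathsf D$.** Let $\mathbf{SO}=G/\boldsymbol\mu_2\subset\mathbf{GL}_1(A)$ be the identity component of the orthogonal group. Over a separable closure $k_s$ we have $A=\operatorname{End}(M)$ and $G=\mathbf{Spin}(q)$, for a quadratic space $(M,q)$ with nondegenerate polar form $b$. If $a$ is invertible and $u=a^{-1}-1$, then
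$$q(uax)-q(ax)=q(x)-b(x,ax).$$
So the Cayley transform identifies the isometries $u$ such that $1+u$ is invertible with the units in the affine space
$$L=\{a: b(x,ax)=q(x)\text{ for all }x\}.$$
This open set of isometries meets a maximal torus and is irreducible, so it lies in $\mathbf{SO}$. The space $L$ is the closure of its image, so $L$ is Galois stable and descends to an affine space over $k$. Hence $\mathbf{SO}$ is rational.

Take the special Clifford group
$$H=(G\times\mathbb G_m)/\boldsymbol\mu_2,\qquad\mu(g,z)=z^2,$$
with $\boldsymbol\mu_2$ embedded diagonally. The kernel of $\mu$ is $G$. The projection $\pi:H\to\mathbf{SO}$ is a $\mathbb G_m$-torsor. Therefore $H$ is rational, and $H(R)\to\mathbf{SO}(R)$ is onto, with kernel $R^\times$, for semilocal $R$. Thus $\mu(H(R))$ contains $R^{\times2}$, and $\mu$ induces the spinor norm $\operatorname{sn}:\mathbf{SO}(R)\to R^\times/R^{\times2}$. We first show that
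$$\operatorname{sn}(u)=\operatorname{Nrd}(1+u)\bmod R^{\times2}\quad\text{if $1+u$ is invertible}.\tag{4}$$

Let $\chi$ be the sum of the two half-spin characters of $G_{k_s}$. It is Galois invariant, so $\chi\in k[G]$. On a maximal torus, where $\pi(g)$ has eigenvalues $x_i^{\pm1}$, we have
$$\chi(g)^2=\prod_i\bigl(x_i^{1/2}+x_i^{-1/2}\bigr)^2=\prod_i(1+x_i)(1+x_i^{-1})=\operatorname{Nrd}(1+\pi(g)).$$
Both ends are class functions, so they agree on $G$. The function $z\chi(g)$ descends to $H$, because $\boldsymbol\mu_2$ acts on the half-spin representations by scalar multiplication. Its square is $\mu(h)\operatorname{Nrd}(1+\pi(h))$. This proves (4).

We claim that
$$\mu(H(R))=R^{\times2}\,\mathcal N_A(R).\tag{5}$$
The inclusion $\subset$ follows from (4) and Lemma 4.

For the converse, note that $j$ maps $\mathbf{GL}_1(B)$ into $\mathbf{SO}$. Indeed, over $k_s$, the element $j(d)$ acts contragrediently on the dual totally singular subspaces $eM$ and $\sigma(e)M$, and trivially on their orthogonal complement $e_0M$. So it is an isometry, and $\mathbf{GL}_1(B)$ is connected.

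Choose $v\in\mathbf{SO}(k)$ commuting with $\lambda$ such that $1+v$ is invertible. If $\operatorname{char}k\ne2$, take $v=1$. Otherwise take a general $k$-point of a maximal $k$-torus containing the image of $\lambda$; such points exist because tori are unirational. For $d\in B_R^\times$, put
$$u(d)=j\bigl(d(ev)^{-1}\bigr)v=d+e_0v+\sigma(d^{-1})\in\mathbf{SO}(R).$$
Computing block by block gives
$$\operatorname{Nrd}(1+u(d))=c\cdot\operatorname{Nrd}_B(e+d)^2/\operatorname{Nrd}_B(d),$$
where $c\in k^\times$ comes from the middle block and is independent of $d$. By (4), $\operatorname{sn}(u(d))$ is the class of $c\operatorname{Nrd}_B(d)$ whenever $e+d$ is invertible in $B_R$. By Lemma 4, every element of $B_R^\times$ is a quotient of two such elements $d$. Hence every element of $\mathcal N_B(R)=\mathcal N_A(R)$ represents a spinor norm. This proves (5). ∎

## 5. Commutativity and transfers

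Fix $H$ and $\mu$ as in Proposition 6. Translating a rational chart, choose an open neighbourhood $V$ of $1$ in $H$ and identify it with an open subset of an affine space, with $1$ at the origin. By §3, the straight segment between two points of $V(R)$ is a path in $V$.

**Lemma 7.** *If $R$ is semilocal, every element of $H(R)$ is the end of a path in $H$ starting at $1$.*

*Proof.* Write the element as $c^{-1}v$ by Lemma 4. Translate the segment from $c$ to $v$ by $c^{-1}$. ∎

**Proof of part (a).** Let $F$ be a field and $g_1,g_2\in G(F)$. Choose a path $h$ in $H$ from $1$ to $g_1$. The commutator $[h(t),g_2]$ is a path in $\ker\mu=G$ from $1$ to $[g_1,g_2]$. So $W(F)$ is abelian by (I2), and $\mathcal W$ is abelian by Corollary 2. ∎

**Definition.** Let $S$ be a finite flat $R$-algebra. An element $g'\in G(R)$ is *a norm* of $g\in G(S)$ if there are paths
$$h\in H(S\langle t\rangle)\ \text{ from $1$ to $g$},\qquad h'\in H(R\langle t\rangle)\ \text{ from $1$ to $g'$},$$
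such that $\mu(h')=N\mu(h)$.

This relation is preserved by every base change $R\to R'$. Multiplying and inverting paths shows that the pairs $(g,g')$ form a subgroup of $G(S)\times G(R)$.

**Lemma 8.**

1. *The identity is a norm of every $g\in E(S)$.*
2. *If $R$ is semilocal, every $g\in G(S)$ has a norm. Any path $h$ from $1$ to $g$ can be used.*
3. *If $R=F$ is a field, every norm of $1$ lies in $E(F)$.*

*Proof.* 1. Since $U^\pm$ are affine spaces, there is a path $h$ in $G$ from $1$ to $g$. Take $h'=1$.

2. A path $h$ exists by Lemma 7. Applying (1) to $R\langle t\rangle\to S\langle t\rangle$ gives $h'$ with $\mu(h')=N\mu(h)$. Both ends of $h'$ lie in $\ker\mu=G$. Replace $h'$ by $h'(0)^{-1}h'$.

3. Let $h$ and $h'$ exhibit $g'$ as a norm of $1$. Both ends of $h$ equal $1$, so $h$ lies in $V$. Contract it linearly in the chart:
$$\tilde h(s,t)=s\cdot h(t)\in V(S\langle t\rangle\langle s\rangle).$$
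Then $\tilde h(1,t)=h(t)$, and $\tilde h=1$ on the three sides $s=0$, $t=0$ and $t=1$ of the square. By (1), there is $Q\in H(F\langle t\rangle\langle s\rangle)$ with $\mu(Q)=N\mu(\tilde h)$. On these three sides, $Q$ restricts to paths in $G$. By (I2),
$$[Q(1,0)]=[Q(0,0)]=[Q(0,1)]=[Q(1,1)]\quad\text{in }W(F).$$
On the fourth side, $h'(t)^{-1}Q(1,t)$ is a path in $G$ from $Q(1,0)$ to $g'^{-1}Q(1,1)$. Applying (I2) once more gives $[g']=1$. ∎

Let $S$ be a finite algebra over a field $F$. It is a product of henselian local rings, so $\mathcal W(S)=G(S)/E(S)$. By Lemma 8, sending $[g]$ to the class of any norm of $g$ is a well-defined homomorphism
$$\nu_{S/F}:\mathcal W(S)\to W(F).$$

**Proposition 9.** *Let $f:X\to Y$ be finite and flat, and let $\alpha\in\mathcal W(X)$. There is a unique $f_*\alpha\in\mathcal W(Y)$ such that*
$$y^*(f_*\alpha)=\nu_{X_y/F}(\alpha|_{X_y})\tag{6}$$
*for every field-valued point $y:\operatorname{Spec}F\to Y$. If $Y$ is affine and $g'$ is a norm of $g\in G(X)$, then $f_*[g]=[g']$.*

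*Proof.* Uniqueness is Corollary 2. The last assertion holds because being a norm is preserved by base change to each $y$.

By uniqueness, local solutions of (6) agree on overlaps. Field-valued points lift to Nisnevich covers, so the glued section again satisfies (6). It is therefore enough to prove existence on a Nisnevich neighbourhood of each point $p\in Y$.

The section $\alpha$ lifts to $G$ on some Nisnevich cover of $X$. This cover has a section over $X\times_Y\operatorname{Spec}\mathcal O^h_{Y,p}$, which is a finite disjoint union of henselian local schemes. After replacing $Y$ by an affine Nisnevich neighbourhood of $p$, we may thus assume that $\alpha=[g]$ with $g\in G(X)$.

By Lemma 8, $g$ has a norm $g'$ over $\mathcal O_{Y,p}$. The two paths, and the equations they satisfy, extend to an affine open neighbourhood of $p$. There $[g']$ satisfies (6). ∎

**Proof of part (c).** Formula (6) and Corollary 2 show that $f_*$ is a homomorphism and commutes with every base change. For the remaining identities we may therefore assume that $Y=\operatorname{Spec}F$ for a field $F$, and $X=\operatorname{Spec}S$.

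*Additivity.* Let $S=S_1\times S_2$, and let the paths $h_i,h_i'$ exhibit $g_i'$ as a norm of $g_i\in G(S_i)$. Then $(h_1,h_2)$ and $h_1'h_2'$ exhibit $g_1'g_2'$ as a norm of $(g_1,g_2)$.

*Degree.* Let $\dim_FS=n$, and let $h$ be a path in $H$ from $1$ to $g\in G(F)$. Then $h_S$ and $h^n$ exhibit $g^n$ as a norm of $g_S$.

*Composition.* Let $S'$ be finite and flat over $S$, and let $h$ be a path in $H$ from $1$ to $g\in G(S')$. Applying part 2 of Lemma 8 twice gives paths $h'$ over $S$ and $h''$ over $F$. Then $h'(1)$ is a norm of $g$, and $h''(1)$ is a norm of $h'(1)$. By transitivity of $N$, the element $h''(1)$ is also a norm of $g$. The last assertion of Proposition 9 gives the required identity.

This completes the proof of the Theorem. ∎
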